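\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage[inline,shortlabels]{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{asmp}{Assumption}
\newtheorem{exmp}{Example}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\operatorname{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\uk}{\underline{k}}

\title{Asset Bubbles and Overlapping Generations\\ under Aggregate Risk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{Tirole1985} classified the equilibria of a deterministic overlapping generations economy with capital by comparing the bubbleless interest rate with the growth rates of dividends and of the economy. We obtain this classification when technology and growth follow a finite Markov chain, for any risk aversion and without monotone saving. We assume that capital cannot collapse and that the economy without the asset is stable. The long-term bond yield of that economy then takes the place of the interest rate. When dividends grow more slowly than the economy, every equilibrium is bubbly if and only if this yield does not exceed dividend growth. When the yield is below economic growth, an equilibrium is conditionally Pareto efficient if and only if its bubble is bounded away from zero at all histories, and such an equilibrium exists. With monotone saving and relative risk aversion at most one, the efficient equilibrium is unique. This bound is sharp: for every risk aversion above one, a bubble can exist although the economy without it is efficient.
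\end{abstract}

\section{Introduction}

\citet{Tirole1985} gave the benchmark answers to two questions about rational bubbles in a production economy: when they arise, and whether they repair the inefficiency found by \citet{Diamond1965}. Let $G$ be the growth rate of the economy, $G_d<G$ the growth rate of dividends, and $R^*$ the steady-state interest rate without the asset. His Proposition 1 has three cases. If $R^*>G$, there is no bubble. If $G_d<R^*<G$, bubbly and bubbleless equilibria coexist. If $R^*<G_d$, a bubble is necessary for equilibrium. \citet{PhamToda2026} found that the last claim fails when dividends drive capital to zero, and they restored it for large initial capital and small dividends.

This theory assumes that there is no risk and that saving increases with the interest rate. Both restrictions stand in the way of applying it. Under aggregate risk there is no single $R^*$: the safe rate can lie below the growth rate while the average return on capital lies above it \citep{AMSZ1989,Blanchard2019}. Moreover, the deterministic proofs order equilibria by the initial asset price. Under risk this ordering is lost, because a bubble of given size can be spread over future states in many ways and affects portfolios as well as saving.

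This paper proves Tirole's classification under aggregate risk. Productivity, depreciation, and the growth of the economy and of dividends follow a finite Markov chain. Preferences include the Epstein--Zin class with any risk aversion and any elasticity of intertemporal substitution. Equilibria may depend on the entire history. We keep Diamond's stability assumption for the economy without the asset, and we exclude capital collapse by an inequality on primitives. Suppose for the moment that $G$ and $G_d$ are constant, and let $R^*$ now denote the limiting yield on long-term riskless bonds in the economy without the asset. We show the following.
\begin{enumerate}
\item Every equilibrium is bubbly if and only if $R^*\le G_d$ (Theorem \ref{thm:class}).
\item If $R^*<G$, an equilibrium is efficient if and only if its bubble per capita is bounded away from zero at all histories (Theorem \ref{thm:eff}). Such an equilibrium exists, and if $R^*\ge G$, there is an efficient bubbleless equilibrium. Hence the economy always has an efficient equilibrium.
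\item If saving increases with the return and risk aversion is at most one, the efficient equilibrium is unique, and it is the only equilibrium unless $G_d<R^*<G$ (Theorem \ref{thm:unique}). Theorem \ref{thm:steady} gives conditions under which it converges to a stochastic steady state.
\item For every risk aversion above one, a bubble can exist even though $R^*>G$ and saving is a constant fraction of the wage (Proposition \ref{prop:counter}).
\end{enumerate}
The last result identifies the part of Tirole's theory that does not survive risk: inefficiency is sufficient for bubbles to exist, but it is not necessary.

The first two results use no ordering of equilibria. At a history where the asset is cheap, investment and state prices are close to those of the economy without the asset. We measure the asset price in units of the principal eigenfunction of that economy's pricing operator, which removes the dependence on capital and on the current shock. If $R^*\le G_d$, a cheap asset must then become cheaper along some sequence of shocks, until its price-dividend ratio turns negative. The same eigenfunction yields a Pareto improvement from any history at which the asset is cheap. Uniqueness requires a different argument, which combines revealed preference with the factor price frontier.

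\paragraph*{Related literature}

The idea that a low bubbleless interest rate forces a bubble is due to \citet{Wilson1981} and \citet{Tirole1985} and was developed into a general theorem by \citet{HiranoToda2025JPE}. For the deterministic model with capital and monotone saving, \citet{PhamTodaWP} characterize the equilibrium set, including capital collapse. \citet{BosiLeVanPham2025} and \citet{HiranoTodaDebt} study the efficiency of bubbles on dividend-paying assets in deterministic economies without capital. \citet{HiranoToda2025PNAS} and \citet{HiranoKishi2026} obtain necessary bubbles under aggregate risk from unbalanced growth, in models where no physical capital competes with the asset for savings.

The closest paper with risky capital is \citet{BarbieHillebrand2018}. They use monotone methods to show that a bubbly Markov equilibrium exists whenever the bubbleless equilibrium is inefficient. Their asset pays no dividends, so the question of necessity does not arise. We use finitely many shocks, but we allow dividends, need no monotonicity for existence, and identify the efficient equilibria among all history-dependent ones. \citet{DemangeLaroque2000} establish a long-run optimality property for equilibria with a voluntary pay-as-you-go fund.

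The use of a dominant root to test efficiency goes back to \citet{AiyagariPeled1991}. \citet{BloiseReichlin2023} apply it to production economies with stochastic growth, and our $\rho_G$ below is their growth-adjusted root. \citet{Kocherlakota2023} relates debt rollover to long-term yields, and \citet{HansenScheinkman2009} develop the eigenfunction approach to long-run pricing. These criteria evaluate given prices. Our theorems use the prices of the economy without the asset to determine the equilibria of the economy with it. Lemma \ref{lem:cass} is a variant of the arguments of \citet{ChattopadhyayGottardi1999} and \citet{BarbieHagedornKaul2007}.

\section{Tirole (1985)'s model with aggregate risk}\label{sec:model}

Time is $t=0,1,\dotsc$. The state $z_t$ follows an irreducible Markov chain on a finite set $Z$ with transition probabilities $\pi(z,z')$, and $z_0$ is given. A \emph{node} is a history $(z_0,\dots,z_t)$ with positive probability, and all variables are functions of the node. Components of $z_t$ may be payoff irrelevant, so finite-state sunspots are included. Agents live for two dates and supply one unit of labor when young. Generation $t$ has size $N_t=G(z_t)N_{t-1}$, where $G>0$ and $N_0=1$.

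Output, including undepreciated capital, is $F(K,L,z)$, which has constant returns to scale. Let $k_t$ be capital per \emph{old} agent, with $k_0>0$ given, so that output per old agent is $f(k,z)\coloneqq F(k,G(z),z)$. We assume that $f$ is positive and twice continuously differentiable in $k>0$, with $f'>0$, $f''<0$, and $f'(0,z)=\infty$. The return on capital and the wage are
\begin{equation*}
R(k,z)\coloneqq f'(k,z),\qquad w(k,z)\coloneqq \frac{f(k,z)-kf'(k,z)}{G(z)}.
\end{equation*}
The wage is positive and strictly increasing in $k$, and $w(k,z)/k\to0$ as $k\to\infty$.

A long-lived asset in unit supply, initially held by the old, pays dividend $D_t$ and has price $P_t\ge0$. Let $d_t\coloneqq D_t/N_t$ and $p_t\coloneqq P_t/N_t$.

\begin{asmp}[Dividends]\label{asmp:D}
Either $D_t\equiv0$, or there is a function $G_d$ on $Z$ with $0<G_d<G$ such that $D_t/\prod_{s=1}^tG_d(z_s)$ is bounded above and away from zero.
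\end{asmp}

If $D_t\equiv0$, we set $G_d=0$. Let $\bar d$ be the supremum of $d_t$ over all nodes. An agent born at $t$ has utility $U(c_t^y,\mu_{z_t}(c_{t+1}^o))$, where
\begin{equation*}
\mu_z(c)\coloneqq\Big(\sum_{z'}\pi(z,z')c(z')^{1-\gamma}\Big)^{\frac1{1-\gamma}}
\end{equation*}
is the certainty equivalent with relative risk aversion $\gamma>0$ (the geometric mean if $\gamma=1$).\footnote{If $U$ is homothetic, $N_t$ can be read as efficiency units of labor, so the model covers permanent productivity shocks.}

\begin{asmp}[Preferences]\label{asmp:U}
The function $U:\R_+^2\to[-\infty,\infty)$ is continuous and quasi-concave, and it is continuously differentiable with positive partial derivatives on $\R_{++}^2$. For all $w,R>0$, the problem $\max_{0\le s\le w}U(w-s,Rs)$ has a unique solution $s(w,R)\in(0,w)$, which is continuously differentiable with $0<s_w<1$.
\end{asmp}

Thus consumption at both ages is normal, but the sign of $s_R$ is unrestricted. In equilibrium each young agent invests $k_{t+1}$ in capital and spends $p_t$ on the asset. Write $R_t\coloneqq R(k_t,z_t)$ and $w_t\coloneqq w(k_t,z_t)$. The asset payoff, old-age consumption, and stochastic discount factor are
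\begin{equation}\label{eq:m}
\begin{gathered}
X_{t+1}\coloneqq G(z_{t+1})(p_{t+1}+d_{t+1}),\qquad c_{t+1}^o=R_{t+1}k_{t+1}+X_{t+1},\\
m_{t+1}\coloneqq\frac{(c_{t+1}^o)^{-\gamma}}{\E_t[R_{t+1}(c_{t+1}^o)^{-\gamma}]}.
\end{gathered}
\end{equation}
An \emph{equilibrium} is a process $\{(k_{t+1},p_t)\}$, determined at date $t$, with $k_{t+1}>0$ and $p_t\ge0$, such that at every node
\begin{subequations}\label{eq:system}
\begin{align}
p_t&=\E_t[m_{t+1}X_{t+1}],\label{eq:price}\\
k_{t+1}+p_t&=s(w_t,R_t^e),\qquad R_t^e\coloneqq\frac{\mu_{z_t}(c_{t+1}^o)}{k_{t+1}+p_t}.\label{eq:save}
\end{align}
\end{subequations}
Condition \eqref{eq:price} says that the portfolio is optimal, and \eqref{eq:save} says that saving is optimal given its certainty-equivalent return $R_t^e$.

The detrended \emph{fundamental value} and \emph{bubble} are
\begin{equation*}
v_t\coloneqq\E_t\sum_{n=1}^\infty\Big(\prod_{j=1}^nm_{t+j}G(z_{t+j})\Big)d_{t+n},\qquad b_t\coloneqq p_t-v_t\ge0.
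\end{equation*}
An equilibrium is \emph{bubbleless} if $b_t=0$ at all nodes, \emph{bubbly} otherwise (equivalently, if $b_0>0$), and \emph{uniformly bubbly} if the infimum of $b_t$ over all nodes is positive.

A nonnegative allocation with initial capital $k_0$ is \emph{feasible} if
\begin{equation*}
c_t^o+G(z_t)(c_t^y+k_{t+1})\le f(k_t,z_t)+G(z_t)d_t
\end{equation*}
at every node. Equilibrium allocations satisfy this with equality. An equilibrium is \emph{efficient} (conditionally Pareto efficient) if no feasible allocation makes the initial old and the agents born at every node weakly better off, and some of them strictly better off.

The counterexample of \citet{PhamToda2026} shows that a classification needs a condition that keeps capital away from zero. Let $\hat R(k,z)\coloneqq\mu_z(R(k,\cdot))$ be the certainty-equivalent return on capital alone.

\begin{asmp}[No capital collapse]\label{asmp:k}
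There exists $\uk\in(0,k_0]$ such that, for all $z$,
\begin{equation}\label{eq:nocollapse}
\mu_z\big(f(\uk,\cdot)+G(\cdot)\bar d\big)\le\hat R(\uk,z)\,s\big(w(\uk,z),\hat R(\uk,z)\big).
\end{equation}
\end{asmp}

In words, at the factor prices of a capital-poor economy, the young demand at least as much old-age consumption as that economy can supply. Fix $\bar k>k_0$ with $w(\bar k,z)\le\bar k$ for all $z$, and let $\cK\coloneqq[\uk,\bar k]$. Without the asset, next period's capital $x$ solves
\begin{equation}\label{eq:diamond}
H(x,k,z)\coloneqq x-s\big(w(k,z),\hat R(x,z)\big)=0.
\end{equation}

\begin{lem}[Bounds on capital]\label{lem:bounds}
Under Assumptions \ref{asmp:D}--\ref{asmp:k}, $k_t\in\cK$ at every node of every equilibrium. For each $(k,z)\in\cK\times Z$, equation \eqref{eq:diamond} has a solution, and all its solutions lie in $\cK$.
\end{lem}

The next assumption is the stochastic form of Diamond's stability condition. It concerns only the economy without the asset, which we call the \emph{Diamond economy}.

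\begin{asmp}[Stability]\label{asmp:stable}
\leavevmode
\begin{enumerate}
\item\label{item:temp} For $(k,z)\in\cK\times Z$, we have $H_x>0$ at every solution of \eqref{eq:diamond}. Hence the solution $x=g(k,z)$ is unique and continuously differentiable in $k$.
\item\label{item:contract} There exist $C_0>0$ and $\lambda\in(0,1)$ such that any two paths of $k_{t+1}=g(k_t,z_t)$ in $\cK$ driven by the same shocks satisfy $|k_t-\tilde k_t|\le C_0\lambda^t|k_0-\tilde k_0|$.
\end{enumerate}
\end{asmp}

\begin{exmp}[Cobb--Douglas and Epstein--Zin]\label{exmp:EZ}
Let $f(k,z)=A(z)k^\alpha+(1-\delta(z))k$ with $\alpha\in(0,1)$ and $\delta(z)\in[0,1]$. Let $U$ have constant elasticity of substitution $\psi>0$ and weight $\beta\in(0,1)$ on old age, and put $\psi_1\coloneqq\min\{\psi,1\}$. Then $s(w,R)=\sigma(R)w$, where $\sigma\in(0,1)$ has elasticity $(\psi-1)(1-\sigma)$. The elasticity of $\hat R$ in $k$ lies in $[\alpha-1,0)$. Hence $\log x-\log\sigma(\hat R(x,z))$ has derivative at least $\alpha+(1-\alpha)\psi_1$ in $\log x$, whereas $w$ has elasticity $\alpha$. So $g$ is a contraction in $\log k$, and Assumption \ref{asmp:stable} holds for all parameter values.

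As $\uk\to0$, the left-hand side of \eqref{eq:nocollapse} is of order $\uk^\alpha+\bar d$ and the right-hand side is of order $\uk^{\alpha-(1-\alpha)\psi_1}$. Therefore Assumption \ref{asmp:k} holds for any $k_0$ if dividends are small enough. It holds for all $k_0$ and dividends of any size if $\alpha<(1-\alpha)\psi_1$, for instance if $\alpha=1/3$ and $\psi>1/2$.
\end{exmp}

The discount factor of the Diamond economy is
\begin{equation*}
m^0(k,z,z')\coloneqq\frac{R(g(k,z),z')^{-\gamma}}{\sum_{z''}\pi(z,z'')R(g(k,z),z'')^{1-\gamma}}.
\end{equation*}
For $h:Z\to(0,\infty)$, define an operator on functions on $\cK\times Z$ by
\begin{equation*}
(\cL_h\phi)(k,z)\coloneqq\sum_{z'}\pi(z,z')m^0(k,z,z')h(z')\phi(g(k,z),z').
\end{equation*}
Then $\cL_h^n1$ is the price in the Diamond economy of a claim that pays $h(z_1)\dotsm h(z_n)$ at date $n$.

\begin{lem}[Long-run pricing]\label{lem:eigen}
Under Assumptions \ref{asmp:D}--\ref{asmp:stable}, there exist $\rho_h>0$ and a positive Lipschitz function $\phi_h$ such that $\cL_h\phi_h=\rho_h\phi_h$. Consequently, $\rho_h=\lim_{n\to\infty}(\cL_h^n1)^{1/n}$ at every $(k,z)$.
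\end{lem}

We write $(\rho_G,\phi_G)$ for $h=G$ and $(\rho_d,\phi_d)$ for $h=G_d$, with $\rho_d\coloneqq0$ if $D_t\equiv0$. Since $G_d<G$, we have $\rho_d<\rho_G$. The \emph{long-term yield} is $R^*\coloneqq\lim_n(\cL_1^n1)^{-1/n}$. If $G$ and $G_d$ are constant, then
\begin{equation*}
\rho_G=G/R^*,\qquad \rho_d=G_d/R^*.
\end{equation*}
Without risk, $R^*$ is the steady-state interest rate.

\section{Bubble necessity and efficiency}

The following theorem is our main result. With constant growth rates, its three cases are $R^*\ge G$, $G_d<R^*<G$, and $R^*\le G_d$.

\begin{thm}[Classification]\label{thm:class}
Suppose Assumptions \ref{asmp:D}--\ref{asmp:stable} hold.
\begin{enumerate}[(a)]
\item\label{item:a} If $\rho_G\le1$, a bubbleless equilibrium exists, and every bubbleless equilibrium is efficient.
\item\label{item:b} If $\rho_d<1<\rho_G$, there exist a bubbleless equilibrium, a uniformly bubbly equilibrium, and a continuum of equilibria that are bubbly but not uniformly bubbly.
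\item\label{item:c} If $\rho_d\ge1$, an equilibrium exists, and every equilibrium is uniformly bubbly.
\end{enumerate}
In particular, every equilibrium is bubbly if and only if $\rho_d\ge1$.
\end{thm}

By Lemma \ref{lem:eigen}, $\rho_d\ge1$ holds exactly when the dividends have infinite present value at the prices of the Diamond economy. The next theorem determines which bubbles restore efficiency.

\begin{thm}[Efficiency]\label{thm:eff}
Suppose Assumptions \ref{asmp:D}--\ref{asmp:stable} hold and $\rho_G>1$. There exists $\underline p>0$ such that, for any equilibrium, the following statements are equivalent.
\begin{enumerate}
\item\label{item:e1} The equilibrium is efficient.
\item\label{item:e2} $p_t\ge\underline p$ at every node.
\item\label{item:e3} The equilibrium is uniformly bubbly.
\end{enumerate}
In such an equilibrium, $b_t/p_t\to1$ uniformly over nodes, and the date-0 price of a claim to $N_n$ goods at date $n$ is bounded above and away from zero as $n\to\infty$.
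\end{thm}

If $G$ is constant, the last statement says that the equilibrium long-term yield equals $G$, which is the golden rule under risk. Theorems \ref{thm:class} and \ref{thm:eff} together show that an efficient equilibrium always exists. They also show that in case \ref{item:c} every equilibrium is efficient, whereas in case \ref{item:b} a bubble that can become small at even one history leaves the economy inefficient.

The following example shows that the average return on capital does not determine the regime, and that risk aversion alone can make a bubble necessary.

\begin{exmp}[Risk aversion and the three regimes]\label{exmp:regimes}
In Example \ref{exmp:EZ}, let $\psi=1$, so that $s=\beta w$. With full depreciation, $w$ is an eigenfunction of $\cL_G$ and $\rho_G=\beta(1-\alpha)/\alpha$, whatever the shocks and risk aversion.

Now let $A$ be constant and depreciation be random, as in \citet{AbelPanageas2025}. Take $G=1.2$, $G_d=1$, $\alpha=1/4$, and $\beta=2/3$. Let $\delta(z_t)$ be i.i.d., equal to $1$ with probability $1/4$ and to $0$ otherwise. Assumption \ref{asmp:k} holds for all $k_0$ and dividends of any size. Capital in the Diamond economy converges to a constant at which $\alpha Ak^{\alpha-1}=\alpha G/(\beta(1-\alpha))=0.6$. The return on capital is then $0.6$ or $1.6$. Its arithmetic mean $1.35$ and its geometric mean $1.25$ both exceed $G$. However,
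\begin{equation*}
R^*=\frac{\E[R^{1-\gamma}]}{\E[R^{-\gamma}]}\approx1.25,\ 1.13,\ 0.90\quad\text{for }\gamma=\tfrac12,\ 1,\ 2.
\end{equation*}
These economies are in cases \ref{item:a}, \ref{item:b}, and \ref{item:c}, respectively, although they have the same capital path without the asset.
\end{exmp}

\begin{rem}
Assumption \ref{asmp:stable}\ref{item:contract} serves only to produce eigenfunctions. Without it, the conclusion of Theorem \ref{thm:class}\ref{item:c} holds whenever $\cL_{G_d}^n1\ge1$ on $\cK\times Z$ for some $n\ge1$. Indeed, $\phi\coloneqq\sum_{j=0}^{n-1}\cL_{G_d}^j1$ is then positive and Lipschitz with $\cL_{G_d}\phi\ge\phi$, which is all that the proof uses. This covers Diamond economies with several steady states.
\end{rem}

\section{Uniqueness and a counterexample}

Tirole's classification also asserts uniqueness. We recover it under the following restriction. Without risk, $\gamma$ is irrelevant and the restriction reduces to the monotone saving assumed by \citet{PhamToda2026}.

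\begin{asmp}[Substitution]\label{asmp:mono}
$s_R\ge0$ and $\gamma\le1$.
\end{asmp}

\begin{thm}[Uniqueness]\label{thm:unique}
Under Assumptions \ref{asmp:D}--\ref{asmp:mono}, there is exactly one efficient equilibrium. If $\rho_G\le1$ or $\rho_d\ge1$, there is no other equilibrium. If $\rho_d<1<\rho_G$, there is exactly one bubbleless equilibrium, and the initial price in any equilibrium lies between the bubbleless price and the efficient price.
\end{thm}

The efficient equilibrium also has the long-run behavior suggested by the deterministic model.

\begin{thm}[Stochastic steady state]\label{thm:steady}
Suppose Assumptions \ref{asmp:D}--\ref{asmp:mono} hold and $\rho_G>1$.
\begin{enumerate}
\item\label{item:s1} There exist continuous functions $g^b,p^b$ on $\cK\times Z$, independent of dividends, such that in the efficient equilibrium $k_{t+1}-g^b(k_t,z_t)\to0$ and $p_t-p^b(k_t,z_t)\to0$ uniformly over nodes. Both differences are zero if $D_t\equiv0$.
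\item\label{item:s2} Suppose further that $z_t$ is i.i.d., $w(k,z)=\omega_1(k)\omega_2(z)$, and $s(w(k,z),R)/k$ is strictly decreasing in $k$ for all $z$ and $R$. Then $(k_t,p_t)$ converges in distribution to a limit that depends on neither the initial state nor the dividends.
\end{enumerate}
\end{thm}

The conditions on $w$ and $s$ in \ref{item:s2} hold in Example \ref{exmp:EZ}. Under Assumption \ref{asmp:mono}, Theorems \ref{thm:class}--\ref{thm:unique} show that a bubble can exist if and only if the bubbleless economy is inefficient. This equivalence and the uniqueness of the efficient equilibrium both fail beyond $\gamma=1$.

\begin{prop}[A bubble in an efficient economy]\label{prop:counter}
For every $\gamma>1$, there is an economy that satisfies Assumptions \ref{asmp:D}--\ref{asmp:stable}, with $s(w,R)=\beta w$, $G=1$, $D_t\equiv0$, and two i.i.d.\ states, such that $R^*>G$ and yet a bubbly equilibrium with constant $(k_t,p_t)$ exists. The bubbly and the bubbleless equilibrium are both efficient.
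\end{prop}

The intuition is as follows. By crowding out capital, the bubble raises the return on capital mainly in the good state. When $\gamma>1$, a higher payoff in the good state lowers marginal utility there more than proportionally. Demand then shifts toward assets that pay in the bad state, which lowers the safe rate and sustains the bubble. Whether uniqueness in case \ref{item:c} also fails for $\gamma>1$ is a question that we leave open.

\appendix

\section{Proofs}

We often drop time subscripts and use a prime for next period's variables. Functions of $z'$ are defined on the successors of $z$, and inequalities between them hold state by state. Let $\Delta_t\coloneqq\prod_{s=1}^tG_d(z_s)/G(z_s)$, and fix $r\in(0,1)$ with $G_d\le rG$. Then $\Delta_{t+1}\le r\Delta_t$, and unless $D_t\equiv0$, the ratio $d_t/\Delta_t$ is bounded above and away from zero. The letter $M$ denotes a positive constant that does not depend on the node and may change from one statement to the next.

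\subsection{Proof of Lemma \ref{lem:bounds}}

\begin{lem}\label{lem:support}
Let $k\ge\uk$, $k'>0$, and $0\le X\le G(w(k',\cdot)+\bar d)$. Define $c^o\coloneqq R(k',\cdot)k'+X$, $m$ by \eqref{eq:m}, $p\coloneqq\E[mX]$, and $R^e\coloneqq\mu(c^o)/(k'+p)$. Then
\begin{equation}\label{eq:support}
\mu(y)\le R^e\E[my]\quad\text{for all }y\ge0,\text{ with equality at }y=c^o.
\end{equation}
If $k'\le\uk$, then $k'+p\le s(w(k,z),R^e)$, with strict inequality if $k'<\uk$.
\end{lem}

\begin{proof}
Since $\E[mR]=1$, we have $k'+p=\E[mc^o]=\E[(c^o)^{1-\gamma}]/\E[R(c^o)^{-\gamma}]$. Hence the gradient of $\mu$ at $c^o$ is $R^e\pi m$. Because $\mu$ is concave and homogeneous of degree one, \eqref{eq:support} follows.

Let $k'\le\uk$. Setting $y=R(k',\cdot)$ gives $R^e\ge\hat R(k',z)\ge\hat R(\uk,z)$. The demand for old-age consumption $Rs(w,R)$ increases with $w$. Being the demand for a normal good with price $1/R$, it also increases with $R$. Since $c^o\le f(k',\cdot)+G\bar d$, inequality \eqref{eq:nocollapse} yields
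\begin{equation*}
R^e(k'+p)=\mu(c^o)\le\mu(f(\uk,\cdot)+G\bar d)\le R^es(w(k,z),R^e).
\end{equation*}
The first inequality is strict if $k'<\uk$.
\end{proof}

In equilibrium $p_{t+1}<w_{t+1}$, so Lemma \ref{lem:support} applies. If $k_t\in\cK$, it gives $k_{t+1}\ge\uk$, and $k_{t+1}<w(\bar k,z_t)\le\bar k$. The first claim follows by induction. With $X=0$, the lemma gives $H(x,k,z)<0$ for $x<\uk$, and clearly $H(x,k,z)>0$ for $x\ge\bar k$. This proves the second claim. \hfill\qedsymbol

\subsection{Proof of Lemma \ref{lem:eigen}}

We use the standard cone argument for transfer operators. For $k,l\in\cK$, let $\mathsf d_z(k,l)$ be the supremum of $\lambda^{-t}|k_t-l_t|$ over all dates and all shock histories starting at $z$, where $k_t,l_t$ are the Diamond paths from $k,l$. Then $|k-l|\le\mathsf d_z(k,l)\le C_0|k-l|$, and $\mathsf d_{z'}(g(k,z),g(l,z))\le\lambda\mathsf d_z(k,l)$ whenever $\pi(z,z')>0$. Let $A$ be a Lipschitz constant of $\log m^0$ in $k$, and put $B\coloneqq A/(1-\lambda)$. Let $S$ be the set of functions $\phi\ge0$ such that $\sum_z\phi(\bar k,z)=1$ and
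\begin{equation}\label{eq:cone}
\phi(k,z)\le e^{B\mathsf d_z(k,l)}\phi(l,z)\quad\text{for all }k,l,z.
\end{equation}
The set $S$ is nonempty and convex, and it is compact by the Arzel\`a--Ascoli theorem. For $\phi\in S$, each $\phi(\cdot,z)$ is either positive or identically zero.

Since $A+\lambda B=B$, the function $\cL_h\phi$ satisfies \eqref{eq:cone}. It is nonzero because every state has a predecessor. By Schauder's theorem, the normalized map $\phi\mapsto\cL_h\phi/\sum_z(\cL_h\phi)(\bar k,z)$ has a fixed point $\phi_h\in S$, which is a Lipschitz eigenfunction with a positive eigenvalue. If $\phi_h(\cdot,z)=0$, the same is true at all successors of $z$, and hence at all states by irreducibility. This is impossible, so $\phi_h>0$. The limit follows from $\phi_h/\max\phi_h\le1\le\phi_h/\min\phi_h$. \hfill\qedsymbol

\subsection{Proofs of Theorems \ref{thm:class} and \ref{thm:eff}}

A \emph{temporary equilibrium} is a tuple $(z,k,k',p,X)$ with $k\in\cK$ and $0\le X\le G(w(k',\cdot)+\bar d)$ that satisfies \eqref{eq:system}. Every node of an equilibrium defines one. As in the proof of Lemma \ref{lem:bounds}, $k'\in\cK$ and $p\le\bar k$, so temporary equilibria form a compact set. On this set, $m$, $R^e$, $c^y$, and $c^o$ are bounded above and away from zero. We need five lemmas.

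\begin{lem}[Small prices]\label{lem:small}
Let $h>0$, and let $\phi$ be positive and Lipschitz. There exists $C>0$ such that every temporary equilibrium satisfies
\begin{equation}\label{eq:small}
e^{-Cp}\le\frac{\E[mh\phi(k',\cdot)]}{(\cL_h\phi)(k,z)}\le e^{Cp}.
\end{equation}
\end{lem}

\begin{proof}
Since $p=\E[mX]$ and $\pi m$ is bounded away from zero on successors, $X\le Mp$. The expression $R^e=\mu(Rk'+X)/(k'+p)$ is Lipschitz in $(X,p)$ and equals $\hat R(k',z)$ at $(0,0)$. Therefore
\begin{equation*}
|H(k',k,z)|=|s(w,R^e)-s(w,\hat R(k',z))-p|\le Mp.
\end{equation*}
The ratio $H(x,k,z)/(x-g(k,z))$ extends continuously to $\cK\times\cK\times Z$, and it never vanishes by Assumption \ref{asmp:stable}\ref{item:temp}. Hence $|k'-g(k,z)|\le Mp$. Finally, $\log m$ is Lipschitz in $(k',X)$ and equals $\log m^0$ at $(g(k,z),0)$, and $\log\phi$ is Lipschitz. So the corresponding terms of the numerator and denominator differ by a factor of at most $e^{Cp}$.
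\end{proof}

We take a common $C$ for $\phi_G$ and $\phi_d$. Fix $\kappa>0$ such that $\kappa\phi_G\le w$ on $\cK\times Z$. If $\rho_G>1$, take $\kappa$ so small that $\hat\rho\coloneqq\rho_G\exp(-C\kappa\max\phi_G)>1$. In that case, every temporary equilibrium satisfies
\begin{equation}\label{eq:expand}
p\le\kappa\phi_G(k,z)\implies\E[mG\phi_G(k',\cdot)]\ge\hat\rho\,\phi_G(k,z).
\end{equation}

The next lemma is a form of the dividend yield criterion of \citet{Montrucchio2004}. It uses only \eqref{eq:price}, so its conclusions hold for any discount factor that prices the asset.

\begin{lem}[Dividend yields]\label{lem:yield}
If $\inf p_t>0$, the equilibrium is uniformly bubbly and $b_t/p_t\to1$ uniformly. If $p_t\le Md_t$ at all nodes, it is bubbleless.
\end{lem}

\begin{proof}
Iterating \eqref{eq:price} gives
\begin{equation}\label{eq:b}
b_t=\lim_{n\to\infty}\E_t\Big[\Big(\prod_{j=1}^nm_{t+j}G(z_{t+j})\Big)p_{t+n}\Big].
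\end{equation}
In the first case $d_s/p_s\le Mr^s$, so $\E_{s-1}[m_sGp_s]\ge p_{s-1}/(1+Mr^s)$. Hence $b_t\ge p_t\prod_{s>t}(1+Mr^s)^{-1}$. In the second case $\E_{s-1}[m_sGp_s]\le p_{s-1}M/(1+M)$, so $b_t=0$.
\end{proof}

\begin{lem}[Sufficient condition for efficiency]\label{lem:cass}
An equilibrium is efficient if there is a process $\xi_t$, bounded above and away from zero, such that $\E_t[m_{t+1}G(z_{t+1})\xi_{t+1}]\le\xi_t$ at every node.
\end{lem}

\begin{proof}
Suppose a feasible allocation, marked by tildes, is a Pareto improvement. Let
\begin{equation*}
\tau_t\coloneqq(c_t^y+k_{t+1})-(\tilde c_t^y+\tilde k_{t+1})\le\bar k.
\end{equation*}
Feasibility gives $\tilde c_t^o-c_t^o\le f(\tilde k_t,z_t)-f(k_t,z_t)+G(z_t)\tau_t$. Thus $\tau_0\ge0$, strictly if the initial old gain. At any node, define
\begin{align*}
\ell_1&\coloneqq\tilde c^y-c^y+\big(\mu(\tilde c^o)-\mu(c^o)\big)/R^e,\\
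\ell_2&\coloneqq\E\big[m\big(R(k',\cdot)(\tilde k'-k')-f(\tilde k',\cdot)+f(k',\cdot)\big)\big].
\end{align*}
By \eqref{eq:save} and revealed preference, $\ell_1\ge0$, strictly if the agent gains. By concavity, $\ell_2\ge0$. Using \eqref{eq:support}, feasibility, and $\E[mR]=1$, we obtain
\begin{equation}\label{eq:tau}
\E[mG\tau']\ge\tau+\ell_1+\ell_2.
\end{equation}
If $\tau\le0$ at all nodes, then $\tau_0\ge0$ and \eqref{eq:tau} give $\tau=\ell_1=0$ at all nodes by induction, so nobody gains. Hence $\tau>0$ at some node.

We claim that for each $\eta>0$ there is $\epsilon>0$ such that $\tau\ge\eta$ implies $\ell_1+\ell_2\ge\epsilon$. If $\tau\ge\eta$, then either $\tilde k'\le k'-\eta/2$ or $\tilde c^y\le c^y-\eta/2$. In the first case, $\ell_2$ is bounded away from zero by strict concavity and compactness. In the second case, suppose $\ell_1\to0$ along a sequence of nodes. The bundles $(\tilde c^y,\mu(\tilde c^o))$ are then bounded. Passing to a limit, we obtain a second solution of the saving problem at some $(w,R^e)$, contrary to Assumption \ref{asmp:U}. This proves the claim.

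By \eqref{eq:tau}, a node with $\tau>0$ has a successor with $\tau'/\xi'\ge(\tau+\ell_1+\ell_2)/\xi$. Along a path of such successors $\tau/\xi$ is nondecreasing, so $\tau$ stays above some $\eta>0$. Then $\tau/\xi$ increases by at least $\epsilon/\sup\xi$ at each step, which contradicts $\tau\le\bar k$.
\end{proof}

For $T\ge1$ and $\theta\in[0,1]$, a \emph{$(T,\theta)$-equilibrium} is a process up to date $T$ that satisfies \eqref{eq:system} for $t<T$ and has terminal price $p_T=\theta\kappa\phi_G(k_T,z_T)$, with all $k_t\in\cK$.

\begin{lem}[Truncated economies]\label{lem:trunc}
A $(T,\theta)$-equilibrium exists. Any sequence of them with $T\to\infty$ has a subsequence that converges node by node to an equilibrium. If $\rho_G>1$, every $(T,1)$-equilibrium satisfies $p_t\ge\kappa\phi_G(k_t,z_t)$ at all nodes.
\end{lem}

\begin{proof}
Assign a pair $(k',p)\in\cK\times[0,\bar k]$ to each node with $t<T$, and define $p_T$ by the terminal condition. At each such node compute $X$, $c^o$, and $m$ from \eqref{eq:m}, and let $\hat p\coloneqq\E[mX]$ and $R^e\coloneqq\mu(c^o)/(k'+\hat p)$. Replace $p$ by $\min\{\hat p,w\}$, and replace $k'$ by the projection of $s(w,R^e)-\hat p$ onto $\cK$. This map is continuous, so it has a fixed point by Brouwer's theorem.

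At the fixed point $p\le w$ at all nodes, so Lemma \ref{lem:support} applies. If $s(w,R^e)-\hat p<\uk$, then $k'=\uk$, which contradicts that lemma. Also $s(w,R^e)-\hat p<\bar k$. Thus $k'+\hat p=s(w,R^e)<w$ and $p=\hat p$, so \eqref{eq:system} holds.

The second claim follows from a diagonal argument and continuity. For the third, suppose that $p'\ge\kappa\phi_G$ at all successors of a node where $p<\kappa\phi_G$. Then \eqref{eq:expand} gives $p\ge\E[mGp']\ge\kappa\hat\rho\phi_G>p$, a contradiction. The claim follows by backward induction.
\end{proof}

\begin{lem}[Fundamental values]\label{lem:value}
If $\rho_d<1$, there is a constant $C_1$ such that $v_t\le C_1d_t$ in every equilibrium and $p_t\le C_1d_t$ in every $(T,0)$-equilibrium.
\end{lem}

\begin{proof}
The claim is trivial if $D_t\equiv0$. Otherwise, take $M$ with $d_t\le M\Delta_t\phi_d$ and $C'$ with $e^{Cp}\le1+C'p$ for $p\in[0,\bar k]$. Define
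\begin{equation*}
W_t\coloneqq\Delta_t\big(A\phi_d(k_t,z_t)+Bp_t\big),\qquad A\coloneqq\frac{M\rho_d}{1-\rho_d},\qquad B\coloneqq\frac{AC'\max\phi_d}{1-r}.
\end{equation*}
Using $G\Delta'=G_d\Delta$, \eqref{eq:small}, and $\E[mGp']\le p$, we obtain
\begin{equation*}
\E[mG(W'+d')]\le\Delta\big((A+M)\rho_d\phi_d(1+C'p)+Brp\big)\le W.
\end{equation*}
Iterating shows that the present value of dividends up to any horizon is at most $W_t$. In a $(T,0)$-equilibrium this present value is the price. Since $W_t/d_t$ is bounded, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eff}]
Let $\underline p\coloneqq\kappa\min\phi_G$. Lemma \ref{lem:yield} gives \ref{item:e2}$\Rightarrow$\ref{item:e3}, and Lemma \ref{lem:cass} with $\xi_t=p_t$ gives \ref{item:e3}$\Rightarrow$\ref{item:e1}.

To show \ref{item:e1}$\Rightarrow$\ref{item:e2}, suppose $p_t<\kappa\phi_G(k_t,z_t)$ at some node. Keep investment unchanged, and at every node transfer
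\begin{equation*}
\tau_t\coloneqq\epsilon\big(\phi_G(k_t,z_t)-p_t/\kappa\big)^+
\end{equation*}
from each young agent to the old. This is feasible for small $\epsilon>0$ and does not hurt the initial old. Let $y\coloneqq\E[mG\tau']$. If $\tau>0$, then \eqref{eq:expand} and $\E[mGp']\le p$ give
\begin{equation*}
y\ge\epsilon(\hat\rho\phi_G-p/\kappa)\ge\hat\rho\tau.
\end{equation*}
The inequality $y\ge\hat\rho\tau$ is trivial if $\tau=0$. Also $\tau'\le My$ and $y\le M\epsilon$.

The gradient of utility with respect to $(c^y,c^o)$ at the equilibrium is $U_1\cdot(1,\pi m)$, because $U_1=R^eU_2$. It is uniformly continuous on a compact neighborhood of the equilibrium bundles. Hence the utility change is
\begin{equation*}
U_1(y-\tau)+o(y)\ge U_1(1-1/\hat\rho)y+o(y),
\end{equation*}
uniformly over nodes. For small $\epsilon$, every agent with $y>0$ gains, and agents with $y=0$ are unaffected. Since $y>0$ at some node, the equilibrium is inefficient. Thus efficiency implies $p_t\ge\kappa\phi_G(k_t,z_t)\ge\underline p$ at all nodes.

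Finally, $b_t/p_t\to1$ by Lemma \ref{lem:yield}. The expectation in \eqref{eq:b} with $t=0$ lies in $[b_0,p_0]$ for every $n$, and $\underline p\le p_n\le\bar k$. So the price of a claim to $N_n$ lies in $[b_0/\bar k,p_0/\underline p]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
An equilibrium exists by Lemma \ref{lem:trunc}. If $\rho_d<1$, a limit of $(T,0)$-equilibria satisfies $p_t\le C_1d_t$ by Lemma \ref{lem:value}, so it is bubbleless by Lemma \ref{lem:yield}.

\ref{item:a} Here $\rho_d<1$, so a bubbleless equilibrium exists. By Lemma \ref{lem:value}, any such equilibrium satisfies $p_t\le Mr^t$. Define
\begin{equation}\label{eq:xi}
\xi_t\coloneqq\phi_G(k_t,z_t)\exp\Big(\frac{CMr^t}{1-r}\Big).
\end{equation}
By \eqref{eq:small} and $\rho_G\le1$, we have $\E[mG\xi']\le\xi$. Lemma \ref{lem:cass} gives efficiency.

\ref{item:b} A limit of $(T,1)$-equilibria satisfies $p_t\ge\underline p$, so it is uniformly bubbly. For the continuum, fix a node $\nu$ so late that $C_1d(\nu)<\underline p$, and take any $y\in(C_1d(\nu),\underline p)$. For $T$ beyond the date of $\nu$, add the coordinate $\theta\in[0,1]$ to the map in the proof of Lemma \ref{lem:trunc}, and replace $\theta$ by the projection of $\theta+y-p(\nu)$ onto $[0,1]$. A fixed point is a $(T,\theta)$-equilibrium.

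If $\theta=0$, the fixed point property requires $p(\nu)\ge y$, contrary to Lemma \ref{lem:value}. If $\theta=1$, it requires $p(\nu)\le y$, contrary to Lemma \ref{lem:trunc}. Hence $\theta\in(0,1)$ and $p(\nu)=y$. Letting $T\to\infty$ gives an equilibrium with $p(\nu)=y$. It is bubbly because $y>C_1d(\nu)\ge v(\nu)$. It is not uniformly bubbly by Theorem \ref{thm:eff}, because $y<\underline p$.

\ref{item:c} Take any equilibrium. Let $x_t\coloneqq p_t/\phi_d(k_t,z_t)$ and $y_t\coloneqq x_t/\Delta_t$, and take $\epsilon>0$ with $d_t\ge\epsilon\Delta_t\phi_d(k_t,z_t)$ at all nodes. By \eqref{eq:price}, \eqref{eq:small}, and $\rho_d\ge1$,
\begin{equation*}
p\ge\Delta\,\E[mG_d\phi_d(k',\cdot)(y'+\epsilon)]\ge\Delta e^{-Cp}\phi_d(k,z)\big(\min y'+\epsilon\big).
\end{equation*}
Hence every node has a successor at which
\begin{equation}\label{eq:descent}
y'\le e^{Cp}y-\epsilon\quad\text{and therefore}\quad x'\le re^{Cp}x.
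\end{equation}
Choose $x^*>0$ with $\hat r\coloneqq r\exp(Cx^*\max\phi_d)<1$. Suppose $x_t\le x^*$ at some node, and follow the successors in \eqref{eq:descent}. By induction $x_{t+n}\le\hat r^nx^*$, so $Q\coloneqq\prod_{n\ge0}e^{Cp_{t+n}}$ is finite along this path. Iterating the first inequality in \eqref{eq:descent} gives $y_{t+n}\le Qy_t-n\epsilon$, which is negative for large $n$. This is a contradiction. Thus $x_t>x^*$ at all nodes, and the equilibrium is uniformly bubbly by Lemma \ref{lem:yield}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:unique}}

For a number $x>0$ and functions $R>0$ and $X\ge0$ of $z'$, define
\begin{equation*}
\Pi(x,R,X)\coloneqq\frac{\E[X(Rx+X)^{-\gamma}]}{\E[R(Rx+X)^{-\gamma}]},
\end{equation*}
so that \eqref{eq:price} reads $p=\Pi(k',R(k',\cdot),X)$.

\begin{lem}\label{lem:Pi}
Let $\gamma\le1$. The function $\Pi$ is homogeneous of degree one in $(x,X)$, nondecreasing in $x$ and $X$, and nonincreasing in $R$. If $X\ne0$, it falls strictly when $R$ rises in every state.
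\end{lem}

\begin{proof}
Homogeneity is clear. Since $\gamma\le1$, the numerator is nondecreasing in $X$ and the denominator is nondecreasing in $R$. The denominator is decreasing in $X$, and each term of the numerator with $X(z')>0$ is strictly decreasing in $R(z')$. With $c\coloneqq Rx+X$, we have $x+\Pi=\E[c^{1-\gamma}]/\E[Rc^{-\gamma}]$. Therefore
\begin{equation*}
\frac{\partial\Pi}{\partial x}=\gamma\left(\frac{\E[c^{1-\gamma}]\E[R^2c^{-\gamma-1}]}{\E[Rc^{-\gamma}]^2}-1\right)\ge0
\end{equation*}
by the Cauchy--Schwarz inequality.
\end{proof}

The following lemma replaces the deterministic ordering of equilibria. It bounds the price in one temporary equilibrium by the price in another, after allowing for the difference in wages.

\begin{lem}[One-step comparison]\label{lem:step}
Let $(z,k,k',p,X)$ and $(z,\tilde k,\tilde k',\tilde p,\tilde X)$ be temporary equilibria, and let $m$ be the discount factor of the first. Put
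\begin{equation*}
a\coloneqq(w(\tilde k,z)-w(k,z))^+,\qquad a'\coloneqq(w(\tilde k',\cdot)-w(k',\cdot))^+.
\end{equation*}
Suppose $\tilde X\le Y+Ga'$, where either $Y=\theta X$ with $\theta\ge1$, or $X=0$ and $Y\ge0$. Then $\tilde p\le\E[mY]+a$. The inequality is strict if $\E[mY]>p$ or $\tilde k'>k'$.
\end{lem}

\begin{proof}
Write $R\coloneqq R(k',\cdot)$ and $\tilde R\coloneqq R(\tilde k',\cdot)$, and note that $\E[mY]\ge p$.

Suppose $\tilde k'<k'$. Then $a'=0$ and $\tilde R>R$. Lemma \ref{lem:Pi} gives $\tilde p\le\Pi(\tilde k',R,Y)$, strictly if $Y\ne0$. If $Y=\theta X$, then
\begin{equation*}
\Pi(\tilde k',R,Y)\le\Pi(\theta k',R,\theta X)=\theta p=\E[mY].
\end{equation*}
If $X=0$, then
\begin{equation*}
\Pi(\tilde k',R,Y)\le\lim_{x\to\infty}\Pi(x,R,Y)=\frac{\E[YR^{-\gamma}]}{\E[R^{1-\gamma}]}=\E[mY].
\end{equation*}
The claims follow in this case.

Suppose $\tilde k'\ge k'$. Because factor payments exhaust output and $f$ is concave,
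\begin{equation*}
\tilde c^o\le\tilde R\tilde k'+Ga'+Y=f(\tilde k',\cdot)-f(k',\cdot)+Rk'+Y\le R\tilde k'+Y.
\end{equation*}
Hence \eqref{eq:support} gives
\begin{equation}\label{eq:revealed}
\tilde R^e(\tilde k'+\tilde p)=\mu(\tilde c^o)\le R^e(\tilde k'+\E[mY]).
\end{equation}
If $\tilde p\ge\E[mY]+a$, then $\tilde R^e\le R^e$. Using $s_R\ge0$ and $0<s_w<1$, we obtain
\begin{equation*}
\tilde k'+\E[mY]+a\le\tilde k'+\tilde p\le s(w(\tilde k,z),R^e)\le k'+p+a.
\end{equation*}
This forces $\tilde k'=k'$, $\E[mY]=p$, and $\tilde p=\E[mY]+a$, which proves the claims.
\end{proof}

\begin{lem}[Comparison of equilibria]\label{lem:compare}
Consider two equilibria with the same $z_0$ and dividends and with $k_0,\tilde k_0\in\cK$. If $\inf p_t>0$, or if $\tilde p_t\le Md_t$ at all nodes, then
\begin{equation}\label{eq:compare}
\tilde p_t\le p_t+(\tilde w_t-w_t)^+\quad\text{at all nodes}.
\end{equation}
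If $k_0=\tilde k_0$ and \eqref{eq:compare} also holds with the roles reversed, the equilibria coincide.
\end{lem}

\begin{proof}
If $\tilde p_t\equiv0$, then \eqref{eq:compare} is trivial, so assume otherwise. Let $\theta$ be the supremum over nodes of $(\tilde p_t-(\tilde w_t-w_t)^+)/p_t$. It is finite in the first case. It is also finite in the second case, because dividends are then positive and \eqref{eq:price} bounds $p_t/d_t$ away from zero. Suppose $\theta>1$.

Let $\inf p_t>0$. At every node $\tilde X\le\theta X+Ga'$. Take nodes at which the ratio approaches $\theta$ and pass to a limit of the two temporary equilibria. The limit satisfies $p>0$, $\tilde p=\theta p+a$, and $\tilde X\le\theta X+Ga'$. This contradicts the strict inequality in Lemma \ref{lem:step}.

Let $\tilde p_t\le Md_t$, and put $\theta_1\coloneqq\theta(M+1)/(M+\theta)\in(1,\theta)$. The quantity $e\coloneqq(\tilde p'-a')^+$ satisfies $e\le\theta p'$ and $e\le Md'$. These two inequalities imply $e+d'\le\theta_1(p'+d')$. Thus $\tilde X\le\theta_1X+Ga'$ at every node, and Lemma \ref{lem:step} gives $\theta\le\theta_1$, a contradiction. This proves \eqref{eq:compare}.

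For the last claim, consider a node with $k=\tilde k$. The two inequalities give $p=\tilde p$, and \eqref{eq:compare} gives $\tilde X\le X+Ga'$. If $\tilde k'>k'$, Lemma \ref{lem:step} with $Y=X$ yields $\tilde p<p$, which is false. By symmetry $\tilde k'=k'$, and the claim follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
By Lemma \ref{lem:compare}, there is at most one uniformly bubbly equilibrium, and it has the highest initial price. If $\rho_d<1$, Lemmas \ref{lem:value} and \ref{lem:compare} show that there is at most one bubbleless equilibrium and that it has the lowest initial price. In view of Theorems \ref{thm:class} and \ref{thm:eff}, it remains to show that every equilibrium is bubbleless when $\rho_G\le1$.

Take an equilibrium $\{(\tilde k_t,\tilde p_t)\}$, and let $\eta_t$ be the maximum of
\begin{equation*}
\frac{\tilde p_t-(\tilde w_t-w(k,z_t))^+}{\phi_G(k,z_t)}
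\end{equation*}
over all date-$t$ nodes and all $k\in\cK$. The sequence $\eta_t$ is bounded, and the choice $k=\tilde k_t$ shows that $0\le\tilde p_t\le\eta_t\max\phi_G$. Compare a date-$t$ node with the Diamond temporary equilibrium $(z_t,k,k',0,0)$, where $k'=g(k,z_t)$. We have $\tilde X\le Y+Ga'$ with
\begin{equation*}
Y\coloneqq(\eta_{t+1}+Mr^t)G\phi_G(k',\cdot),\qquad\E[mY]=(\eta_{t+1}+Mr^t)\rho_G\phi_G(k,z_t).
\end{equation*}
Lemma \ref{lem:step} therefore gives $\eta_t\le\eta_{t+1}+Mr^t$.

Suppose $\eta\coloneqq\limsup\eta_t>0$. Take maximizers along a subsequence with $\eta_t\to\eta$ and pass to a limit. The limit satisfies $\tilde p-a=\eta\phi_G(k,z)$ and $\tilde X\le\eta G\phi_G(k',\cdot)+Ga'$. The strict inequality in Lemma \ref{lem:step} gives $\tilde p-a<\eta\rho_G\phi_G(k,z)$, a contradiction. Hence $\eta_t\to0$, and summing gives $\eta_t\le Mr^t/(1-r)$.

Thus $\tilde p_t$ is bounded by a multiple of $r^t$, and the process $\xi_t$ in \eqref{eq:xi} for this equilibrium satisfies $\E[\tilde mG\xi']\le\xi$. The expectation in \eqref{eq:b} is then at most $\xi_t\max(\tilde p_{t+n}/\xi_{t+n})$, where the maximum is over the nodes of date $t+n$. This tends to zero, so there is no bubble.
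\end{proof}

\subsection{Proof of Theorem \ref{thm:steady}}

\ref{item:s1} Without dividends, each initial state $(k,z)\in\cK\times Z$ has exactly one equilibrium with $p_t\ge\underline p$ at all nodes. Let $g^b(k,z)$ and $p^b(k,z)$ be its initial investment and price. Continuations and node-by-node limits of such equilibria are again such equilibria. Hence the equilibrium is recursive, and $g^b,p^b$ are continuous. Applying \eqref{eq:compare} in both directions gives
\begin{equation}\label{eq:slope}
0\le p^b(\tilde k,z)-p^b(k,z)\le w(\tilde k,z)-w(k,z)\quad\text{for }\tilde k\ge k.
\end{equation}
With dividends, take any sequence of nodes whose dates tend to infinity. Along a subsequence, the continuations of the efficient equilibrium converge node by node. The limit is an equilibrium without dividends that satisfies $p_t\ge\underline p$, so it follows $g^b$ and $p^b$. This proves uniform convergence.

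\ref{item:s2} First let $D_t\equiv0$. With i.i.d.\ shocks, $X=Gp^b(k',\cdot)$, $p$, and $R^e$ depend only on $k'$. Compare two states, possibly with different $z$. If $\tilde k'=k'$, then $\tilde w=w$ by \eqref{eq:save}. If $\tilde k'>k'$, then $X\le\tilde X\le X+Ga'$ by \eqref{eq:slope}. Lemma \ref{lem:Pi} gives $\tilde p\ge p$, and \eqref{eq:revealed} with $Y=X$ gives $\tilde R^e\le R^e$. Since saving is higher, $\tilde w>w$. Thus $g^b(k,z)$ is a strictly increasing function of $w(k,z)$, and a higher investment comes with a weakly lower $R^e$.

Let $\mathcal A$ be the closure of the set of pairs $(k,\tilde k)$ obtained from $(\uk,\bar k)$ by applying a common finite sequence of maps $g^b(\cdot,z)$. This set is compact and invariant, and $k\le\tilde k$ on it. We claim that it contains a pair $(k^\circ,k^\circ)$. Suppose not, and let $\zeta$ be the minimum over $\mathcal A\times Z$ of
\begin{equation}\label{eq:ratio}
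\min\left\{\frac{g^b(\tilde k,z)}{g^b(k,z)},\frac{p^b(\tilde k,z)}{p^b(k,z)}\right\}.
\end{equation}
At a minimizer we have $\tilde k'\ge\zeta k'$, $\tilde X\ge\zeta X$, and $\tilde R<R$. Lemma \ref{lem:Pi} gives $\tilde p>\zeta p$, so $\tilde k'=\zeta k'$. Now evaluate \eqref{eq:ratio} at $(k',\tilde k',z')$ for any $z'$. It is at most the ratio of total savings. Because the larger investment has the lower certainty-equivalent return, this ratio is at most
\begin{equation*}
\frac{s(w(\tilde k',z'),R^e)}{s(w(k',z'),R^e)}<\frac{\tilde k'}{k'}=\zeta,
\end{equation*}
where $R^e$ is the return at $(k',z')$. This contradicts the minimality of $\zeta$ and proves the claim. By monotonicity, some finite sequence of shocks maps all of $\cK$ into any given neighborhood of $k^\circ$.

If $\omega_2$ is constant, $g^b$ does not depend on $z$, and the nested images of $\cK$ shrink to $k^\circ$. Otherwise, $g^b(k^\circ,z_1)<g^b(k^\circ,z_2)$ for some $z_1,z_2$. Appending $z_1$ or $z_2$ to a suitable sequence gives two sequences of equal length, one mapping $\cK$ below some point and the other above it. For i.i.d.\ increasing continuous maps of an interval, this splitting condition implies that there is a unique invariant distribution and that the distribution of the state converges to it in the Kolmogorov metric, uniformly in the initial state \citep{DubinsFreedman1966}.

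With dividends, fix $n$. By \ref{item:s1} and uniform continuity, $k_{t+n}$ differs from the $n$-step iterate of $g^b$ from $k_t$ by an amount that vanishes uniformly as $t\to\infty$. Letting $t\to\infty$ and then $n\to\infty$ shows that $k_t$ has the same limit distribution. Since $z_t$ is independent of $k_t$ and $p_t-p^b(k_t,z_t)\to0$, the claim follows. \hfill\qedsymbol

\subsection{Proof of Proposition \ref{prop:counter}}

Let $U=(1-\beta)\log c^y+\beta\log\mu$ and $Z=\{\mathrm L,\mathrm H\}$, with i.i.d.\ shocks. Let $R^0$ equal $1/2$ in state L and $2$ in state H, and choose the probability of L so small that
\begin{equation}\label{eq:R0}
\E[(R^0-1)(R^0)^{-\gamma}]>0.
\end{equation}
Let $R^1$ equal $1/2$ in state L and $\bar R>2$ in state H. Since $\gamma>1$, we have $(\bar R-1)\bar R^{-\gamma}\to0$ as $\bar R\to\infty$. We can therefore fix $\bar R$ such that $\E[R^1]>1$ and $\E[(R^1-1)(R^1)^{-\gamma}]<0$. Then
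\begin{equation*}
J(k)\coloneqq\E\big[(R^1-1)(R^1k+\beta-k)^{-\gamma}\big]
\end{equation*}
satisfies $J(0)>0>J(\beta)$. Choose $0<x_1<x_2<x_3<\beta$ with $J(x_1)>0>J(x_2)$. Let $q$ be a twice continuously differentiable concave function with $q(k)=\bar Rk$ on $[0,x_2]$ and $q'=2$ on $[x_3,\infty)$. For $\epsilon\in(0,1)$, define
\begin{equation*}
f(k,\mathrm L)\coloneqq1+k/2+\epsilon\sqrt k,\qquad f(k,\mathrm H)\coloneqq1+q(k)+\epsilon\sqrt k.
\end{equation*}

As $\uk\to0$, we have $f\to1$, $w\to1$, and $\hat R\to\infty$, so Assumption \ref{asmp:k} holds for any $k_0$. The wage exceeds one, so $g=\beta w>\beta$. On $[\beta,\infty)$ we have $0<g_k=\beta\epsilon/(4\sqrt k)<1/4$, so Assumption \ref{asmp:stable} holds. On the same interval, $R(k,\cdot)=R^0+\epsilon/(2\sqrt k)$. By \eqref{eq:R0}, for small $\epsilon$ the bond price $\cL_G1=\E[R^{-\gamma}]/\E[R^{1-\gamma}]$ is bounded by a constant less than one. Hence $\rho_G<1$, that is, $R^*>G$. The bubbleless equilibrium is efficient by Theorem \ref{thm:class}\ref{item:a}.

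For $k\in[x_1,x_2]$, the wage is $w=1+\epsilon\sqrt k/2$ in both states and $R=R^1+\epsilon/(2\sqrt k)$. A constant pair $(k,p)$ with $p=\beta w-k>0$ satisfies \eqref{eq:save}. It satisfies \eqref{eq:price} if and only if
\begin{equation*}
\E\big[(R-1)(Rk+p)^{-\gamma}\big]=0.
\end{equation*}
The left-hand side is continuous in $(k,\epsilon)$ and equals $J(k)$ at $\epsilon=0$. For small $\epsilon$, it therefore vanishes at some $k\in(x_1,x_2)$. Taking $k_0=k$ gives a bubbly equilibrium, which is efficient by Lemma \ref{lem:cass} with $\xi_t=p$. \hfill\qedsymbol

\end{document}
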